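\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\NC}{{\rm (NC)}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\gen}[1]{\langle #1\rangle}
\let\ol=\overline

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Distal Actions on Sub$_G$ for Locally Compact Groups $G$
and Expansive Actions for Discrete Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

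\begin{abstract}
Let $G$ be any locally compact group and let $\Sub_G$ be the space of its closed
subgroups with the Chabauty topology. We show that an automorphism of $G$ acts
distally on $\Sub_G$ if and only if it lies in a compact subgroup of $\Aut(G)$.
The same holds for compactly generated groups of automorphisms, and an example
shows that compact generation cannot be omitted. If $G$ is discrete, then an
arbitrary group of automorphisms acts distally on the set $\Sub^c_G$ of cyclic
subgroups if and only if its orbits in $G$ are finite. In particular, for every
finitely generated group, the automorphisms acting distally on $\Sub^c_G$ are
those of finite order. We also show that an automorphism of a discrete group $G$
acts expansively on $\Sub^c_G$ if and only if $G$ is a torsion group and the
elements of prime power order form finitely many orbits. In that case $G$ has
finite exponent, its $p$-subgroups are finite and its finite subgroups have
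bounded order. These results extend theorems of Palit, Prajapati and Shah on
polycyclic groups and on lattices in Lie groups.
\end{abstract}

\section{Introduction}

An action of a group $A$ by homeomorphisms on a Hausdorff space $X$ is
{\it distal} if, whenever $x\ne y$ in $X$, the closure of
$\{(\alpha x,\alpha y)\mid\alpha\in A\}$ in $X\times X$ is disjoint from the
diagonal. A homeomorphism is distal if the cyclic group it generates acts
distally. On a compact space every equicontinuous action is distal, but the
converse is false in general; see Ellis \cite{El58} and Auslander \cite{Au88}.

A homeomorphism $T$ of a metric space $(X,d)$ is {\it expansive} if there is
$\delta>0$ such that $\sup_{n\in\Z}d(T^nx,T^ny)>\delta$ whenever $x\ne y$.

We consider these two properties for the action of the automorphism group
$\Aut(G)$ of a locally compact group $G$ on the compact space $\Sub_G$ of closed
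subgroups of $G$. We also use the invariant subsets $\Sub^a_G$ and $\Sub^c_G$,
which consist of the closed abelian and the discrete cyclic subgroups
respectively.

An automorphism lying in a compact subgroup of $\Aut(G)$ acts distally on
$\Sub_G$. The converse has been proved for several classes of groups. Shah and
Yadav \cite{SY19} proved it for connected Lie groups without a nontrivial central
torus. Chatterjee and Shah \cite{CS24} and Chatterjee, Lekharu and Shah
\cite{CLS25} extended this to all connected Lie groups, and to groups of
automorphisms. Palit and Shah \cite{PaS20} proved it for compact totally
disconnected metrizable groups, for compactly generated nilpotent metrizable
groups with torsion-free identity component, and for certain discrete groups.
Palit, Prajapati and Shah \cite[Theorems 4.4 and 4.5]{PPS20} showed that an
automorphism of a polycyclic group, or of a lattice in a connected Lie group,
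which acts distally on the cyclic subgroups has finite order. Their proof rests
on the structure theory of these groups.

We prove the converse for every locally compact group $G$, with no assumption on
its structure and without metrizability (Theorem~\ref{main-distal}). The theorem
holds for every compactly generated subgroup $A$ of $\Aut(G)$, and it is enough to
assume distality on $\Sub^a_G$. If $G$ is a Lie group with any number of
components, then $A$ may be arbitrary. For general $G$ it may not, as
Example~\ref{ex} shows. For a discrete group $G$ we get that $A$ acts distally on
$\Sub^c_G$ if and only if all $A$-orbits in $G$ are finite
(Corollary~\ref{discrete}). Thus the finite order criterion of \cite{PPS20} holds
for all finitely generated groups. We also describe the class $\NC$ of
\cite{SY19} for all discrete groups (Proposition~\ref{nc}).

The proof has two parts. The first produces small $A$-invariant neighbourhoods of
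the identity. It adapts an argument which goes back to Auslander, Glasner and
Weiss \cite{AGW07} for zero-dimensional spaces, and which Reid \cite{Re16,Re17}
developed for totally disconnected groups. Together with the Gleason--Yamabe
theorem, it reduces this part to connected Lie groups, where we use
\cite{CS24,CLS25}. The second part shows that the $A$-orbits in $G$ are
relatively compact, by comparing powers of elements with the help of a lemma of
Willis \cite{Wi94}.

Expansive actions on $\Sub_G$ were first studied by Prajapati and Shah
\cite{PrS20}. They showed that a group admitting one is totally disconnected, and
they determined the contraction groups of the automorphism. For connected Lie
groups see also \cite{CLS25,LS26}. For discrete groups, it is shown in
\cite[Lemma 5.1, Theorems 5.2 and 5.4]{PPS20} that no automorphism acts
expansively on $\Sub^c_G$ if $G$ is infinite and is polycyclic, or is a lattice in
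a connected Lie group, or is such that each element has finitely many roots. We
give an algebraic criterion for expansivity which is valid for all discrete groups
(Proposition~\ref{criterion}). We deduce that no automorphism acts expansively if
$G$ has an element of infinite order, which covers all the cases just listed. The
same holds if $G$ has an infinite $p$-subgroup, or finite subgroups of unbounded
order (Theorem~\ref{main-exp}). Here our result is not complete: one would like to
exclude every infinite discrete group, and we leave this open for a restricted
class of groups of finite exponent (Remark~\ref{open}).

Section 2 collects the known results that we use. Section 3 deals with invariant
neighbourhoods and with powers of elements. Distal actions are treated in
section 4 and expansive actions in section 5.

Locally compact groups are assumed to be Hausdorff. We write $e$ for the identity
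of $G$, $G^0$ for its identity component and $\gen{x}$ for the cyclic group
generated by $x$. A Lie group may have any number of components, so discrete
groups are Lie groups. We denote by $\Sub^m_G$ the set of closed monothetic
subgroups $\ol{\gen{x}}$, $x\in G$. Since $\Sub^a_G$ is closed, we have
$\Sub^c_G\subset\Sub^m_G\subset\ol{\Sub^m_G}\subset\Sub^a_G$. If $G$ is discrete,
then $\Sub^m_G=\Sub^c_G$.

\section{Preliminaries}

The Chabauty topology on $\Sub_G$ is generated by the sets
$\{H\mid H\cap C=\emptyset\}$, with $C\subset G$ compact, and
$\{H\mid H\cap U\ne\emptyset\}$, with $U\subset G$ open. It is compact and
Hausdorff. If $H_i\to L$ along an ultrafilter, then $g\in L$ if and only if each
neighbourhood of $g$ meets $H_i$ for almost all $i$. By Weil's lemma, a member of
$\Sub^m_G$ is either compact or a discrete infinite cyclic group.

We give $\Aut(G)$ the modified compact-open (Braconnier) topology. It is then a
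topological group which acts jointly continuously on $G$ and on $\Sub_G$
\cite[Lemma 2.4]{SY19}. In particular, a relatively compact subgroup of $\Aut(G)$
acts equicontinuously on $\Sub_G$. For a subgroup $A$ of $\Aut(G)$, we say that
$G$ has {\it small $A$-invariant neighbourhoods} if the $A$-invariant
neighbourhoods of $e$ form a base at $e$. They can then be chosen compact and
symmetric.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] For a distal action on a compact Hausdorff space, every orbit closure
is minimal, and the action on every Hausdorff continuous equivariant image is
distal \cite[Chapter 5]{Au88}.
\item[(F2)] (Ascoli.) A subgroup $A$ of $\Aut(G)$ is relatively compact if and
only if $G$ has small $A$-invariant neighbourhoods and every $A$-orbit in $G$ is
relatively compact \cite[Theorem 4.1]{GM67}.
\item[(F3)] (Gleason--Yamabe.) For every neighbourhood $W$ of $e$ there are an
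open subgroup $G_1$ of $G$ and a compact normal subgroup $N\subset W$ of $G_1$
such that $G_1/N$ is a Lie group. A locally compact group is a Lie group if and
only if it has no small subgroups \cite{MZ55}.
\item[(F4)] (Willis.) Let $G$ be totally disconnected and let $g\in G$. Every
compact open subgroup of $G$ contains an open subgroup $V$ such that $V=V_+V_-$,
where $V_\pm=\bigcap_{n\ge0}g^{\pm n}Vg^{\mp n}$ \cite[Lemma 1]{Wi94}.
\end{enumerate}

The next result is Theorem 3.5 of \cite{CLS25}. It combines Theorem 1.5 of
\cite{CS24} with the case of a torus.

\begin{theorem}\label{lie}
Let $L$ be a connected Lie group and let $A$ be a subgroup of $\Aut(L)$. If $A$
acts distally on $\ol{\Sub^c_L}$, then $A$ is relatively compact in $\Aut(L)$.
\end{theorem}

Now let $G$ be discrete, so that $\Sub_G$ is a closed subspace of $\{0,1\}^G$. We
say that $T\in\Aut(G)$ acts expansively on an invariant set $Y\subset\Sub_G$ if
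there is a finite set $F\subset G$ with the following property: for
$S=\bigcup_{n\in\Z}T^n(F)$, the map $H\mapsto H\cap S$ is injective on $Y$. When
$G$ is countable, this is expansivity on $Y$ with respect to any compatible metric
on $\Sub_G$.

\section{Some properties of automorphisms of locally compact groups}

In this section we first construct invariant neighbourhoods from distality, and
then study automorphisms which take one power of an element close to a different
power. We begin with a local form of the argument of \cite{AGW07,Re17}.

\begin{lemma}\label{stab}
Let a topological group $A$ act jointly continuously and distally on a compact
Hausdorff space $X$. Suppose that $A$ is generated by a compact symmetric set
$\Sigma$ containing the identity. Let $Y\subset X$ be a closed set such that
$\Sigma Y\setminus Y$ is also closed, and let
$Y_n=\{y\in X\mid\Sigma^ny\subset Y\}$, $n\ge0$. Then $Y_n$ is $A$-invariant for
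some $n$.
\end{lemma}

\begin{proof}
The sets $Y_n$ are closed and decreasing, and $\Sigma Y_{n+1}\subset Y_n$. It is
therefore enough to find $n$ with $Y_{n+1}=Y_n$. Suppose there is none, and put
\[
Z_n=(\Sigma Y\setminus Y)\cap\Sigma^{n+1}Y_n .
\]
These sets are compact, and they decrease because $\Sigma Y_{n+1}\subset Y_n$. If
$y\in Y_n\setminus Y_{n+1}$, then $\Sigma^{n+1}y$ is contained in $\Sigma Y$ but
not in $Y$. Hence $Z_n\ne\emptyset$, and there is a point $z\in\bigcap_nZ_n$.

The orbit of $z$ meets every $Y_n$, so its closure meets the closed invariant set
$Y_\infty=\bigcap_nY_n$. This orbit closure is minimal by (F1). Hence
$z\in Y_\infty\subset Y$, contrary to the choice of $z$.
\end{proof}

For totally disconnected groups, the following proposition can also be deduced
from \cite{Re16}.

\begin{proposition}\label{sin}
Let $G$ be a locally compact group and let $A$ be a subgroup of $\Aut(G)$ which
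acts distally on $\ol{\Sub^m_G}$. Suppose that $A$ is generated by a compact subset
of $\Aut(G)$, or that $G$ is a Lie group. Then $G$ has small $A$-invariant
neighbourhoods.
\end{proposition}

\begin{proof}
If $G$ is a Lie group, then $G^0$ is open, and the assertion follows by applying
Theorem~\ref{lie} and (F2) to $G^0$. Suppose now that $A$ is generated by a compact
set $\Sigma$, which we may take to be symmetric and to contain $\Id$. Let $W$ be an
open neighbourhood of $e$, and let $G_1$ and $N\subset W$ be as in (F3). Since
$G_1/N$ has no small subgroups, there is an open set $\Omega\supset N$ such that
every subgroup of $G$ contained in $\Omega$ is contained in $N$.

\smallskip\noindent{\bf Step 1:}
We find a compact invariant subgroup of $N$. Let $X=\ol{\Sub^m_G}$ and let
$Y=\{H\in X\mid H\subset N\}$, a closed subset of $X$. Every $H\in\Sigma Y$ lies in
the compact set $C=\Sigma(N)$, and such an $H$ is outside $Y$ exactly when it meets
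the compact set $C\setminus\Omega$. Hence $\Sigma Y\setminus Y$ is closed. By
Lemma~\ref{stab}, $Y_n$ is $A$-invariant for some $n$. Put
\[
K=\bigcap_{\alpha\in\Sigma^n}\alpha^{-1}(N).
\]
An element $g$ belongs to $K$ if and only if $\ol{\gen{g}}\in Y_n$. Therefore $K$
is a compact $A$-invariant subgroup of $N$.

\smallskip\noindent{\bf Step 2:}
We show that $K$ is normal in an open invariant subgroup with Lie quotient. The set
$\{g\in G\mid\Sigma^n(g)\subset\Omega\}$ is open and contains $K$. By compactness
it contains $K'=\bigcap_{i=1}^r\alpha_i^{-1}(N)$ for some
$\alpha_1,\dots,\alpha_r\in\Sigma^n$. For each $\alpha\in\Sigma^n$, the subgroup
$\alpha(K')$ lies in $\Omega$, and hence in $N$. Thus $K'=K$.

It follows that $K$ is normal in the open subgroup
$G_2=\bigcap_{i=1}^r\alpha_i^{-1}(G_1)$. There is a continuous injective
homomorphism from $G_2/K$ to $(G_1/N)^r$, so $G_2/K$ has no small subgroups and is
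a Lie group. The normaliser $O$ of $K$ in $G$ is $A$-invariant and contains $G_2$.
Hence $O$ is open, and $L=(O/K)^0$ is a connected Lie group which is open in $O/K$.
Its preimage $\tilde L$ in $O$ is an open $A$-invariant subgroup of $G$.

\smallskip\noindent{\bf Step 3:}
The projection $\pi:\tilde L\to L$ is proper. So $H\mapsto\pi(H)$ is a continuous
equivariant map $\Sub_{\tilde L}\to\Sub_L$, and it takes $\ol{\gen{g}}$ to
$\ol{\gen{\pi(g)}}$. It therefore maps the compact set
$\ol{\Sub^m_{\tilde L}}\subset X$ onto $\ol{\Sub^m_L}$. By (F1), $A$ acts distally
on $\ol{\Sub^m_L}$. By Theorem~\ref{lie} and (F2), $L$ has small $A$-invariant
neighbourhoods. One of them misses $\pi(\tilde L\setminus W)$, as this set is closed
and does not contain the identity. Its preimage is an $A$-invariant neighbourhood of
$e$ contained in $W$.
\end{proof}

Let $E$ be an open subgroup of $G$ such that $E/G^0$ is compact. For $g,h\in G$ we
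write
\[
g\approx h\quad\text{if}\quad Eg^jE=Eh^jE\ \text{ for all } j\in\Z .
\]
This is an equivalence relation. It is preserved by the power maps $g\mapsto g^k$
and by the automorphisms which keep $E$ invariant. If $G$ is discrete and
$E=\{e\}$, it is equality. The next lemma lets us use it in place of equality in
general.

\begin{lemma}\label{powers}
With $E$ as above, the following hold.
\begin{enumerate}
\item[$(1)$] Every class of $\approx$ is open.
\end{enumerate}
Suppose further that $x\in G$ satisfies $x^j\notin E$ for all $j\ne0$.
\begin{enumerate}
\item[$(2)$] If $x^a\approx x^b$ for nonzero integers $a$ and $b$, then $|a|=|b|$.
\item[$(3)$] If $\beta\in\Aut(G)$, $\beta(E)=E$ and $\beta(x^k)\approx x^l$ with
$0<|k|<|l|$, then $\beta^n(\gen{x})\to\{e\}$ in $\Sub_G$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2) we may pass to $G/G^0$, and so assume that $G$ is totally
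disconnected and $E$ is compact. Given $g\in G$, choose $V\subset E$ as in (F4).
Then $V=V_-V_+$, $gV_-g^{-1}\subset V_-$ and $g^{-1}V_+g\subset V_+$. For $i,j\ge0$
this gives $g^iVg^j\subset V_-\,g^{i+j}\,V_+$, and hence
\begin{equation}\label{dc}
(Vg^iV)(Vg^jV)=Vg^{i+j}V .
\end{equation}

\noindent$(1):$ Let $h\in gV$. By \eqref{dc}, $h^j\in Vg^jV$ for $j\ge0$. Taking
inverses gives the same for $j<0$. Thus $gV$ lies in the class of $g$.

\smallskip\noindent$(2):$ Take $g=x$. The cosets $x^jE$ are distinct, so a compact
set contains only finitely many powers of $x$. If $Vx^iV=Vx^{i+s}V$ with $i\ge0$
and $s>0$, then \eqref{dc} shows that $x^{i+ns}$ lies in the compact set $Vx^iV$ for
all $n\ge0$, which is impossible. So the double cosets $Vx^jV$, $j\ge0$, are
distinct, and by inversion so are those with $j\le0$. A double coset of $E$ is a
union of at most $[E:V]^2$ double cosets of $V$. Therefore it contains at most
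$2[E:V]^2$ powers of $x$.

If $x^a\approx x^b$, then for each $n$ the elements $x^{a^{n-i}b^i}$, $0\le i\le n$,
are all equivalent, so they lie in one double coset of $E$. If $|a|\ne|b|$ these
$n+1$ elements are distinct, which is a contradiction for large $n$.

\smallskip\noindent$(3):$ Note that $\gen{x}$ is discrete, and hence closed. By
induction, $\beta^n(x^{k^n})\approx x^{l^n}$ for all $n\ge1$. Suppose that the
sequence $\beta^n(\gen{x})$ has a cluster point containing an element $z\ne e$.
By (1), for infinitely many $n$ there is an integer $i_n\ne0$ such that
$\beta^n(x^{i_n})\approx z$. For these $n$ we have $z^{k^n}\approx x^{i_nl^n}$. If
$m<n$ are two such indices, then
\[
x^{i_ml^mk^n}\approx z^{k^{m+n}}\approx x^{i_nl^nk^m}.
\]
By (2), $|i_n|=|i_m|\,|k/l|^{n-m}$. For fixed $m$ and large $n$ this is less than
$1$, a contradiction. So $\{e\}$ is the only cluster point, and (3) follows from the
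compactness of $\Sub_G$.
\end{proof}

\section{Distal actions of automorphisms of locally compact groups $G$ on Sub$_G$}

In this section we characterise distal actions on $\Sub_G$, and then specialise to
discrete groups. In the following proposition $A$ is arbitrary, and distality is
needed only on the set $\Sub^m_G$, which need not be closed.

\begin{proposition}\label{bounded}
Let $G$ be a locally compact group and let $A$ be a subgroup of $\Aut(G)$ such that
$G$ has small $A$-invariant neighbourhoods. If $A$ acts distally on $\Sub^m_G$, then
every $A$-orbit in $G$ is relatively compact.
\end{proposition}

\begin{proof}
Choose a compact symmetric $A$-invariant neighbourhood $V_0$ of $e$ whose image in
$G/G^0$ lies in a compact open subgroup. Then $E=\bigcup_{s\ge1}V_0^s$ is an open
$A$-invariant subgroup and $E/G^0$ is compact. Every compact subset of $E$ lies in
one of the compact invariant sets $V_0^s$. Let $\approx$ be the relation defined
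by $E$.

\smallskip\noindent{\bf Step 1:}
Suppose that the orbit of $x\in G$ is not relatively compact. Then there is an
ultrafilter on $A$ along which $\alpha(x)$ has no limit in $G$. Limits, and the
words `almost all', will refer to this ultrafilter. Let
\[
D=\{g\in G\mid\varphi(g):=\lim\nolimits_\alpha\alpha(g)\text{ exists in }G\}.
\]
Then $D$ is a subgroup and $\varphi:D\to G$ is a homomorphism. Every compact
invariant neighbourhood $V$ of $e$ satisfies $V\subset D$ and $\varphi(V)\subset V$.
Hence $D$ is open and $\varphi$ is continuous.

Put $H=\ol{\gen{x}}$ and $H'=H\cap D$. Then $H'\ne H$ because $x\notin D$. Since $H'$
is open in $H$, the cyclic group $\gen{x}\cap H'$ is dense in $H'$. So both $H'$ and
$\ol{\varphi(H')}$ belong to $\Sub^m_G$. Let $L=\lim\alpha(H)$ and
$L'=\lim\alpha(H')$ in $\Sub_G$. Clearly
$\ol{\varphi(H')}\subset L'\subset L$. We will show that
$L\subset\ol{\varphi(H')}$. This gives $L=L'\in\Sub^m_G$, which contradicts
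distality and completes the proof.

\smallskip\noindent{\bf Step 2:}
Let $y\in L$. Let $V$ be any compact invariant neighbourhood of $e$ which is so small
that $yV$ lies in the $\approx$-class of $y$; see Lemma~\ref{powers}\,(1). For almost
all $\alpha$ we can choose $h_\alpha\in H$ with $\alpha(h_\alpha)\in yV$. We claim
that the elements $h_\alpha$ lie in a compact set. This is clear if $H$ is compact.
Otherwise $H=\gen{x}$ is discrete and infinite, and $h_\alpha=x^{k_\alpha}$ with
$k_\alpha\in\Z$. There are two cases.

Suppose that $x^r\in E$ for some $r\ge1$. Then $\alpha(x^{rk_\alpha})$ lies in the
compact set $(yV)^r\cap E$, which is contained in some $V_0^s$. As $V_0^s$ is
invariant, $x^{rk_\alpha}\in V_0^s$. Since $H$ is discrete and infinite, the integers
$k_\alpha$ are bounded.

Suppose that $x^j\notin E$ for all $j\ne0$. If the $k_\alpha$ were unbounded, we could
find $\alpha$ and $\alpha'$ with $0<|k_\alpha|<|k_{\alpha'}|$. As
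$\alpha(x^{k_\alpha})\approx y\approx\alpha'(x^{k_{\alpha'}})$, the automorphism
$\beta=\alpha'^{-1}\alpha\in A$ would satisfy
$\beta(x^{k_\alpha})\approx x^{k_{\alpha'}}$. By Lemma~\ref{powers}\,(3),
$\beta^n(H)\to\{e\}$. This contradicts distality for the pair $H$, $\{e\}$, and the
claim is proved.

\smallskip\noindent{\bf Step 3:}
By Step 2, $h_\alpha$ converges to some $h\in H$. For almost all $\alpha$ we have
$h_\alpha^{-1}h\in V$, and hence
\[
\alpha(h)=\alpha(h_\alpha)\,\alpha(h_\alpha^{-1}h)\in yV^2 .
\]
Since $yV^2$ is compact, $h\in H\cap D=H'$ and $\varphi(h)\in yV^2$. As $V$ can be
taken arbitrarily small, $y\in\ol{\varphi(H')}$, as required.
\end{proof}

We can now prove the main result on distality.

\begin{theorem}\label{main-distal}
Let $G$ be a locally compact group and let $A$ be a subgroup of $\Aut(G)$. Suppose
that $A$ is generated by a compact subset of $\Aut(G)$, or that $G$ is a Lie group.
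Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] $A$ acts distally on $\ol{\Sub^m_G}$.
\item[$(2)$] $A$ acts distally on $\Sub^a_G$.
\item[$(3)$] $A$ acts distally on $\Sub_G$.
\item[$(4)$] $A$ acts equicontinuously on $\Sub_G$.
\item[$(5)$] $A$ is contained in a compact subgroup of $\Aut(G)$.
\end{enumerate}
In particular, an automorphism of an arbitrary locally compact group $G$ acts distally
on $\Sub_G$ if and only if it lies in a compact subgroup of $\Aut(G)$.
\end{theorem}

\begin{proof}
The implications $(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are
immediate. Suppose that (1) holds. By Proposition~\ref{sin}, $G$ has small
$A$-invariant neighbourhoods. By Proposition~\ref{bounded}, all $A$-orbits in $G$ are
relatively compact. Now (5) follows from (F2).
\end{proof}

For discrete groups the cyclic subgroups suffice, whether or not $\Sub^c_G$ is closed,
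and Theorem~\ref{lie} is not needed. Polycyclic groups and lattices in connected Lie
groups are finitely generated, so the following contains the equivalence of the
statements $(3)$--$(6)$ in Theorems 4.4 and 4.5 of \cite{PPS20}. When $A$ is finitely
generated, the implication $(3)\Rightarrow(4)$ can also be derived from
\cite[Corollary 1.9]{AGW07}.

\begin{corollary}\label{discrete}
Let $G$ be a discrete group and let $A$ be any subgroup of $\Aut(G)$. Then the following
are equivalent.
\begin{enumerate}
\item[$(1)$] $A$ acts distally on $\Sub^c_G$.
\item[$(2)$] $A$ acts distally on $\Sub^a_G$.
\item[$(3)$] $A$ acts distally on $\Sub_G$.
\item[$(4)$] Every $A$-orbit in $G$ is finite.
\end{enumerate}
If $G$ is finitely generated, they hold if and only if $A$ is finite. In that case,
$T\in\Aut(G)$ acts distally on $\Sub^c_G$ if and only if $T^n=\Id$ for some $n\in\N$.
\end{corollary}

\begin{proof}
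The set $\{e\}$ is an invariant neighbourhood of $e$. So $(1)\Rightarrow(4)$ by
Proposition~\ref{bounded}, and $(4)\Rightarrow(3)$ by (F2). The implications
$(3)\Rightarrow(2)\Rightarrow(1)$ are trivial. If $G$ is finitely generated and (4)
holds, then $A$ acts faithfully on the union of the orbits of the generators, which is
a finite set.
\end{proof}

Applying these results to the group of inner automorphisms, we get the following. The
case of connected Lie groups is in \cite{SY19}.

\begin{corollary}
A discrete group $G$ acts distally on $\Sub_G$ by conjugation if and only if all its
conjugacy classes are finite. A compactly generated locally compact group $G$ acts
distally on $\Sub_G$ by conjugation if and only if its inner automorphisms form a
relatively compact subgroup of $\Aut(G)$. \qed
\end{corollary}

Following \cite{SY19}, we say that $T\in\Aut(G)$ belongs to $\NC$ if there is no
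nontrivial $H\in\Sub^c_G$ with $T^{n_k}(H)\to\{e\}$ for some sequence $\{n_k\}$ in $\Z$.
For polycyclic groups and lattices, Theorems 4.4 and 4.5 of \cite{PPS20} describe this
class, and show in addition that a power of such a $T$ is trivial on a subgroup of finite
index. The following description holds for all discrete groups.

\begin{proposition}\label{nc}
An automorphism $T$ of a discrete group $G$ belongs to $\NC$ if and only if every
nontrivial cyclic subgroup of $G$ contains a nontrivial element with finite $T$-orbit.
\end{proposition}

\begin{proof}
If $\gen{x}$ contains an element $g\ne e$ with finite orbit, then every $T^n(\gen{x})$
meets this orbit. So no sequence of these subgroups converges to $\{e\}$.

Conversely, let $T\in\NC$ and $x\ne e$. Suppose that every nontrivial element of
$\gen{x}$ has an infinite orbit. Since $T^n(\gen{x})\not\to\{e\}$ as $n\to\infty$, there
is $z\ne e$ such that $T^{-n}(z)\in\gen{x}$ for infinitely many $n$. The elements
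$T^{-n}(z)$ are distinct. Hence $x$ has infinite order, and $T^m(x^k)=x^l$ for some
integers $m,k,l$ with $0<|k|<|l|$. Lemma~\ref{powers}\,(3) with $E=\{e\}$ gives
$T^{mn}(\gen{x})\to\{e\}$, a contradiction.
\end{proof}

We end the section by showing that Theorem~\ref{main-distal} fails for general $G$ and
$A$, even when both are abelian and $A$ is countable.

\begin{example}\label{ex}
For each prime $p$, let $B_p=\F_p\times\F_p$ and $U_p=\F_p\times\{0\}$. Let $G$ be the
group of all $g\in\prod_pB_p$ with $g_p\in U_p$ for all but finitely many $p$,
topologised so that the compact group $U=\prod_pU_p$ is open. Let $\sigma_p\in\Aut(G)$
interchange the two coordinates of $B_p$, and let $A$ be generated by all the $\sigma_p$.

By the Chinese remainder theorem, $\ol{\gen{g}}=\prod_p\gen{g_p}$ for every $g\in G$.
Hence a closed subgroup $H$ is topologically generated by the groups $H\cap B_p$.
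Moreover, an element $v\in B_p$ lies in $H$ if and only if $H$ meets the open set
$\{g\mid g_p=v\}$, so this condition on $H$ is both open and closed. It follows that
$H\mapsto(H\cap B_p)_p$ is an equivariant embedding of $\Sub_G$ in $\prod_p\Sub_{B_p}$.
On this product $A$ acts through the compact group $\prod_p\Z/2\Z$. Thus $(1)$--$(4)$ of
Theorem~\ref{main-distal} hold. However, if $g_p=(1,0)$ for all $p$, then the elements
$\sigma_p(g)$ lie in distinct cosets of $U$. So the orbit of $g$ is not relatively
compact, and $(5)$ fails.
\end{example}

\section{Expansive actions of automorphisms of discrete groups $G$ on Sub$_G$}

In this section $G$ is discrete. We first express expansivity in algebraic terms, and then
derive restrictions on $G$. Let $P_G$ be the set of elements of $G$ whose order is a power
of a prime, together with $e$.

\begin{proposition}\label{criterion}
Let $G$ be a discrete group and let $T\in\Aut(G)$. Then the following are equivalent.
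\begin{enumerate}
\item[$(1)$] $T$ acts expansively on $\Sub^c_G$.
\item[$(2)$] $T$ acts expansively on $\Sub^a_G$.
\item[$(3)$] $T$ acts expansively on $\Sub_G$.
\item[$(4)$] $G$ is a torsion group and $P_G$ is a union of finitely many $T$-orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
A subgroup $H$ of a torsion group is generated by $H\cap P_G$. So (4) implies (3), by
taking $F$ to be a set of representatives of the orbits in $P_G$. The implications
$(3)\Rightarrow(2)\Rightarrow(1)$ are trivial.

Suppose that (1) holds, and let $F$ and $S=\bigcup_nT^n(F)$ be as in the definition. If $H$
is cyclic, then the subgroup generated by $H\cap S$ is cyclic and has the same intersection
with $S$ as $H$. Hence every cyclic subgroup $H$ is generated by $H\cap S$.

Suppose that $x\in G$ has infinite order. Let $\Lambda$ be the set of $m\in\Z$ such that
$T^m(x^k)=x^l$ for some nonzero integers $k$ and $l$. Then $\Lambda$ is a subgroup of $\Z$,
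and $m\mapsto l/k$ is a well-defined homomorphism from $\Lambda$ to $\Q^*$. Let $\lambda$
generate its image. If $x^k$ and $x^l$ lie in the same $T$-orbit, with $k,l\ne0$, then $l/k$
is a power of $\lambda$. As $S$ consists of finitely many orbits, the set
$I=\{k\ne0\mid x^k\in S\}$ lies in a finite union of sets of the form
$\{k_i\lambda^n\mid n\in\Z\}$. So there is a prime $q$ which divides no member of $I$. Then
$\gen{x^q}\cap S\subset\{e\}$, and this set does not generate $\gen{x^q}$. This
contradiction shows that $G$ is a torsion group.

Finally, let $x\in P_G\setminus\{e\}$. Since $\gen{x}$ has a unique maximal subgroup, $S$
contains a generator of $\gen{x}$. Hence the orbit of $x$ meets the finite set
$\bigcup_{f\in F}\gen{f}$, and (4) follows.
\end{proof}

Jabara \cite{Ja07} proved that a group which is a union of finitely many orbits of a finitely
generated abelian group of automorphisms is finite. We cannot apply this directly, since $P_G$
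need not be a subgroup and the subgroups contained in it need not be $T$-invariant.
Proposition~\ref{ramsey} is a version of his result, for a single automorphism of a torsion
group, which applies to such subgroups. We prove it from the following lemma, whose first part
is an interchange argument in the spirit of It\^o \cite{It55}.

\begin{lemma}\label{orbit}
Let $T$ be an automorphism of a group $G$ and let $O$ be a $T$-orbit in $G$.
\begin{enumerate}
\item[$(1)$] If $x,y,z,xy,xz\in O$, then $yz=zy$.
\item[$(2)$] If $y,w,yw\in O$, $yw=wy$ and $w=T^a(y)$, then the elements $T^{an}(y)$,
$n\in\Z$, commute with each other.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1):$ Write $y=\alpha(x)$, $z=\beta(x)$, $xy=\delta(x)$ and $xz=\gamma(x)$, where
$\alpha,\beta,\gamma,\delta$ are powers of $T$. Since these automorphisms commute,
\begin{align*}
\gamma\delta(x)&=\gamma(x)\,\alpha(\gamma(x))=xz\,y\,\alpha\beta(x),\\
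\delta\gamma(x)&=\delta(x)\,\beta(\delta(x))=xy\,z\,\alpha\beta(x),
\end{align*}
and the left hand sides are equal. Hence $zy=yz$.

\smallskip\noindent$(2):$ Put $y_n=T^{an}(y)$ and write $yw=T^d(y)$. Then
$T^d(y_n)=y_ny_{n+1}$ for all $n$. We show by induction on $n\ge1$ that $y_i$ and $y_j$ commute
whenever $|i-j|\le n$. For $n=1$ this follows from $yw=wy$. Assume it for $n$. Applying $T^d$ to
the commuting pair $y_0,y_n$, we see that $y_0y_1$ commutes with $y_ny_{n+1}$. By the induction
hypothesis $y_1$ commutes with $y_ny_{n+1}$, and so $y_0$ does too. As $y_0$ commutes with $y_n$,
it commutes with $y_{n+1}$. Applying powers of $T^a$ completes the induction.
\end{proof}

\begin{proposition}\label{ramsey}
Let $G$ be a torsion group and let $T\in\Aut(G)$ have finitely many orbits in $P_G$. Let
$S\subset G$ be a union of finitely many $T$-orbits. Then there is $R\in\N$ such that every
subgroup of $G$ contained in $S$ has fewer than $R$ elements.
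\end{proposition}

\begin{proof}
Colour $S$ by giving one colour to each infinite orbit, and a separate colour to each element with
a finite orbit. Finitely many colours are used. By Ramsey's theorem there is $R$ such that every
colouring of the edges of the complete graph on $R$ vertices with these colours has a monochromatic
complete subgraph on four vertices.

Suppose that a subgroup contained in $S$ has distinct elements $g_1,\dots,g_R$. Give the edge
$\{i,j\}$, $i<j$, the colour of $g_i^{-1}g_j$. After renumbering the four vertices in increasing
order, we may assume that all the edges between $1,2,3,4$ have the same colour. Put
\[
x=g_1^{-1}g_2,\quad y=g_2^{-1}g_3,\quad z=g_2^{-1}g_4,\quad w=g_3^{-1}g_4 .
\]
Then $x$, $y$, $w$, $z=yw$, $xy$ and $xz$ have the same colour. As $y\ne z$, they all lie in one
infinite orbit $O$. By Lemma~\ref{orbit}\,(1), $y$ commutes with $z$, and hence with $w$.

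Write $w=T^a(y)$ and $z=T^d(y)$; note that $d\ne0$. If $a=0$, then $T^d(y)=y^2$, so $T^{dn}(y)$ lies
in the finite group $\gen{y}$ for all $n\ge0$. This is impossible as $O$ is infinite. So $a\ne0$. By
Lemma~\ref{orbit}\,(2), the group $M$ generated by $\{T^{an}(y)\mid n\in\Z\}$ is abelian. It is
infinite and has finite exponent. Hence its $p$-primary component $M_p$ is infinite for some prime
$p$, and then $M_p/pM_p$ is also infinite.

Now $M_p/pM_p$ is a cyclic module over $\F_p[u,u^{-1}]$, with $u$ acting as $T^a$. All proper
quotients of this ring are finite, so the module is isomorphic to $\F_p[u,u^{-1}]$. The elements
$1+u^j$, $j\ge1$, lie in distinct orbits under multiplication by powers of $u$. Thus $T^a$ has
infinitely many orbits in $M_p\subset P_G$. This is a contradiction, since each $T$-orbit is a union
of at most $|a|$ orbits of $T^a$.
\end{proof}

Recall that a group is {\it locally graded} if each of its nontrivial finitely generated subgroups
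has a proper subgroup of finite index. Linear groups, residually finite groups and solvable groups
are locally graded.

\begin{theorem}\label{main-exp}
Let $G$ be a discrete group which admits an automorphism acting expansively on $\Sub^c_G$. Then the
following hold.
\begin{enumerate}
\item[$(1)$] $G$ has finite exponent.
\item[$(2)$] For every prime $p$, all $p$-subgroups of $G$ are finite.
\item[$(3)$] The orders of the finite subgroups of $G$ are bounded.
\item[$(4)$] Every locally graded subgroup of $G$ is finite.
\item[$(5)$] If all nontrivial elements of $G$ have finite centralisers, then $G$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T$ be such an automorphism. By Proposition~\ref{criterion}, $G$ is a torsion group and $T$ has
finitely many orbits in $P_G$. So only finitely many prime powers occur as orders of elements, which
proves (1).

By Proposition~\ref{ramsey} with $S=P_G$, there is $R$ such that every $p$-subgroup has fewer than $R$
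elements, for every $p$. This proves (2). If $s$ is the number of primes dividing the exponent of $G$,
then by Sylow's theorem every finite subgroup has order at most $R^s$. This proves (3).

Let $H$ be a locally graded subgroup and let $H_1\subset H$ be a finitely generated subgroup. By (1)
and the solution of the restricted Burnside problem \cite{Ze90,Ze91}, $H_1$ has a smallest subgroup of
finite index. That subgroup is finitely generated and has no proper subgroup of finite index, so it is
trivial. Thus $H$ is locally finite, and by (3) it is finite. This proves (4).

For (5), let $f_1,\dots,f_r$ represent the $T$-orbits of elements of prime order. Every $g\ne e$
commutes with an element of prime order, namely a power of $g$. So the orbit of $g$ meets the
centraliser of some $f_i$. These centralisers are finite, so $T$ has finitely many orbits in $G$. Now
apply Proposition~\ref{ramsey} with $S=G$.
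\end{proof}

An infinite polycyclic group has an element of infinite order. So does an infinite lattice $\Gamma$ in
a connected Lie group: $\Gamma$ is a finitely generated central extension of a linear group, and by
Schur's theorem such a group is finite if it is a torsion group. Hence part (1) already implies
Theorems 5.2 and 5.4 of \cite{PPS20}. Part (4) excludes every infinite linear, residually finite or
solvable group, and every group containing one. Parts (2) and (5) also exclude the Tarski monsters and
the infinite free Burnside groups of large odd exponent, in which centralisers of nontrivial elements
are cyclic \cite{Ad79}.

\begin{remark}\label{open}
We have not been able to decide whether some infinite discrete group $G$ admits an automorphism acting
expansively on $\Sub_G$. By Proposition~\ref{criterion}, the question is whether an infinite torsion
group can have an automorphism with finitely many orbits on the elements of prime power order. By
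Theorem~\ref{main-exp}, such a group would have finite exponent divisible by at least two primes. Its
$p$-subgroups and its abelian subgroups would be finite of bounded order, and some nontrivial element
would have an infinite centraliser.
\end{remark}

\end{document}
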